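# An odd-cycle proof that Bayes and MDL are inconsistent in classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grünwald and Langford (2004) stated that the MAP, integrated MAP, MDL and full Bayes classifiers can all be inconsistent on a countable class. The difficult case is full Bayes, a weighted vote of infinitely many classifiers, and their paper omits the details of that case. We give a short, complete proof of the whole theorem. We seat the bad classifiers at a round table with an odd number of seats, in such a way that the vote cannot be correct for two consecutive rotations of the table. The argument also removes the slack $\delta$ from the theorem and makes its failure probability exponentially small.

## 1. Setting and previous work

Logarithms are binary and $H$ is the binary entropy. For a distribution $D$ on $\mathcal X\times\{0,1\}$, the error of a classifier $c$ is $e_D(c)=\Pr_D(c(x)\ne y)$. Let $c_0,c_1,\dots$ be classifiers and let $S\sim D^m$ be a sample. If $c_j$ makes $k_j$ mistakes on $S$, its likelihood at noise rate $\theta$ is
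$$L_j(\theta)=\theta^{k_j}(1-\theta)^{m-k_j}.$$

The prior is the product of a probability distribution $(\pi_j)$ on classifiers and a density $g$ for $\theta\in[0,1]$. Call it *admissible* if
$$\log(1/\pi_j)\le \log j+o(\log j)\qquad\text{and}\qquad 0<\gamma\le g\le\Gamma<\infty$$
for some constants $\gamma,\Gamma$. All priors allowed in [1] are admissible, since a continuous density on $[0,1]$ is bounded.

Three learning rules select a classifier of maximal score, breaking ties arbitrarily. The scores are
$$\text{MAP: }\ \pi_j\sup_\theta g(\theta)L_j(\theta),\qquad \text{SMAP: }\ \pi_j\int_0^1 gL_j\,d\theta,\qquad \text{MDL: }\ \pi_j\binom m{k_j}^{-1}.$$
The fourth rule, *Bayes*, predicts the label of larger posterior predictive probability, and predicts 1 in a tie.

**The Grünwald–Langford theorem** [1, Theorem 2] says that there are an input space and a countable class with the following property. For each of their priors, each $\mu\in(0,\frac12)$ and each $\mu'\in[\mu,H(\mu)/2)$, there is a $D$ with $\min_j e_D(c_j)=\mu$ such that, for all large $m$ and all $\delta>0$:

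- MAP, SMAP and MDL have error $\mu'$;
- Bayes has error at least $\mu'-\delta$.

Each assertion holds with probability at least $1-3e^{-2\sqrt m}$.

**Known proofs.** The paper [1] proves the MAP case. It sketches SMAP using a Laplace-type approximation and MDL using Stirling's formula. For Bayes it indicates a construction and omits the details.

The journal version [2] returns to Bayes. As I recall it (I have not rechecked its text), it shows that the posterior spreads over many bad classifiers, so that the vote fails on almost all "hard" examples. This gives Bayes errors up to $H(\mu)$.

Zhu and Srebro [3] found the sharp threshold $1-2^{-H(\mu)}$ for MDL. Their lower bound is stated for a suitably chosen prior and for convergence in expectation. Zhu, Ohannessian and Srebro [4] extended it to a classifier drawn at random from the posterior. Neither result gives the Bayes assertion above, because a vote can be much more accurate than its average voter. We do not reprove the larger ranges in [2–4].

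## 2. The result

As in [1], let $\mathcal X$ be the set of binary sequences $(x_0,x_1,\dots)$, and let $c_j(x)=x_j$. An event holds *with overwhelming probability* if it fails with probability $e^{-\Omega(m)}$.

**Theorem.** *Let $0<\mu<\frac12$ and $\mu\le\mu'<H(\mu)/2$. There is a distribution $D$ with $\min_j e_D(c_j)=\mu$ such that, for every admissible prior, with overwhelming probability,*
$$e_D(c_{\rm MAP})=e_D(c_{\rm SMAP})=e_D(c_{\rm MDL})=\mu'\qquad\text{and}\qquad e_D(c_{\rm Bayes})\ge\mu'.$$

Since $e^{-\Omega(m)}\le 3e^{-2\sqrt m}$ for large $m$, this implies the Grünwald–Langford theorem in full, with either order of the quantifiers on $m$ and $\delta$. A single $D$ serves all four rules and all admissible priors.

**What is new** is the round-table distribution and the parity argument in §3.4. They reduce the Bayes case to the same kind of fact that settles MAP: finitely many bad classifiers each outweigh $c_0$. We never estimate the normalising constant, show that the posterior is spread out, or prove that the vote concentrates. The other three rules follow from one comparison, without Laplace or Stirling approximations.

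The mixture of easy and hard examples, and the search for a lucky classifier among exponentially many, come from [1]. Averaging over rotations is in the spirit of Katona's circle method [5].

We use Markov's inequality, Hoeffding's inequality
$$\Pr\big(|\mathrm{Bin}(m,q)-qm|\ge\varepsilon m\big)\le 2e^{-2\varepsilon^2m},$$
and the standard bounds
$$\theta^k(1-\theta)^{m-k}\ \le\ \binom mk^{-1}\ \le\ (m+1)\,2^{-mH(k/m)}. \tag{1}$$
The first bound in (1) says that a binomial probability is at most 1. The second holds because $k$ is the most likely of the $m+1$ values of $\mathrm{Bin}(m,k/m)$.

## 3. Proof

### 3.1 The distribution

Fix $\alpha,\beta$ with $2\mu'<\alpha<\beta<H(\mu)$. For odd $n\ge5$ put
$$\rho=\frac{n-1}{2n},\qquad \kappa=n^{-1/n}\Big(1-\frac2n\Big),\qquad p=\frac{\mu'}{1-\rho}<2\mu'<1.$$
As $n\to\infty$ we have $\rho\to\frac12$ and $\kappa\to1$. Fix $n$ so large that
$$2^{\alpha}\rho^{2\mu'}>1\qquad\text{and}\qquad 2^{-\alpha}\kappa>2^{-\beta}. \tag{2}$$

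Split the classifiers $c_j$ with $j\ge1$ into $n^2$ *teams*. For $a,b\in\{0,\dots,n-1\}$, team $(a,b)$ consists of those with $j\equiv an+b\pmod{n^2}$. Take a round table with seats $0,1,\dots,n-1$. Each seat can hold any number of classifiers.

To draw an example, choose $y$ by a fair coin. Independently of $y$, decide which classifiers err; this determines $x$. The classifier $c_0$ errs with probability $\mu$, independently of everything else. The others behave as follows.

- With probability $1-p$ the example is *easy*, and none of them errs.
- With probability $p$ the example is *hard*. Draw $A,T$ independently and uniformly from $\{0,\dots,n-1\}$. For each $b$, all of team $(A,b)$ takes seat $b+T \bmod n$. Each remaining classifier takes an independent uniform seat. **The classifiers in even seats err, and those in odd seats are correct.**

The seating has two evident properties:

- **(R)** Moving everyone one seat forward preserves its distribution.
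- **(F)** Every seat holds an entire team.

Each classifier's seat is uniform, and so is odd with probability $\rho$. Hence $e_D(c_j)=p(1-\rho)=\mu'$ for all $j\ge1$, while $e_D(c_0)=\mu$.

### 3.2 A typical sample

Put $\tau=2^{-\beta m}$ and $I=[1/n,2/n]$. Call $c_j$ *strong* if $\pi_jL_j(\theta)\ge m\tau$ for all $\theta\in I$.

**Lemma.** *With overwhelming probability:*

- **(a)** $\binom m{k_0}^{-1}\le\tau$, *and hence* $L_0(\theta)\le\tau$ *for all* $\theta$;
- **(b)** $\sum_j\pi_j\int_{1/2}^1 gL_j\,d\theta\le\tau$;
- **(c)** *every team has a strong member.*

*Proof.* (a) Fix $\beta'\in(\beta,H(\mu))$. By Hoeffding's inequality and the continuity of $H$, we have $H(k_0/m)\ge\beta'$ with overwhelming probability. Now apply (1).

(b) Every classifier has error $e_j<\frac12$. So for $\theta\ge\frac12$,
$$\mathbb E\,L_j(\theta)=\big(e_j\theta+(1-e_j)(1-\theta)\big)^m\le2^{-m}.$$
The sum in (b) therefore has expectation at most $2^{-m}$. By Markov's inequality it exceeds $\tau$ with probability at most $2^{-(1-\beta)m}$.

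(c) Since $p<2\mu'$ and $p/n<1/n$, Hoeffding's inequality gives the following with overwhelming probability: at most $2\mu'm$ examples are hard, and each value of $A$ occurs on at most $m/n$ of them. Condition on which examples are hard and on their values of $A$ and $T$, and assume these bounds hold.

Call a member of team $(a,b)$ *lucky* if it is correct on every hard example with $A\ne a$. The members of a team are lucky independently, each with probability at least $\rho^{2\mu'm}$.

Let $N=\lceil2^{\alpha m}\rceil$. Each team has $N$ members with $n^2N<j\le2n^2N$. The probability that some team has no lucky member in this range is at most
$$n^2\big(1-\rho^{2\mu'm}\big)^N\le n^2\exp\!\big(-(2^\alpha\rho^{2\mu'})^m\big),$$
which is $e^{-\Omega(m)}$ by (2).

Admissibility gives $\pi_j\ge2^{-\alpha m-o(m)}$ uniformly in this range. A lucky $c_j$ has $k_j\le m/n$, so $L_j\ge n^{-m/n}(1-2/n)^m=\kappa^m$ on $I$. By (2), the product of these two lower bounds exceeds $m\tau$ for large $m$. ∎

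For the rest of the proof, let $m$ be large and fix a sample satisfying (a)–(c).

### 3.3 MAP, SMAP and MDL

By (a), all three scores of $c_0$ are at most $\Gamma\tau$. All three scores of a strong classifier are at least $\gamma m\tau/n$; for MDL, use the first bound in (1). So once $m>n\Gamma/\gamma$, none of the three rules selects $c_0$. Every other classifier has error $\mu'$. (The maxima are attained, because the scores of $c_j$ are at most $\Gamma\pi_j$, which tends to 0.)

### 3.4 Bayes

On a new example $(x,y)$, let $z_j=1$ if $c_j$ is correct and $z_j=-1$ otherwise. Under the model $(c_j,\theta)$, the probability of $y$ minus the probability of $1-y$ is $z_j(1-2\theta)$. So Bayes errs whenever the margin
$$M=\sum_{j\ge0}z_jw_j,\qquad\text{where}\quad w_j=\pi_j\int_0^1(1-2\theta)\,gL_j\,d\theta,$$
is negative. The series converges absolutely, since $|w_j|\le\pi_j$.

Any set $G$ of classifiers with a strong member outweighs $c_0$ once $m>10n/\gamma$:
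$$\sum_{c_j\in G}w_j\ \ge\ \frac{\gamma m\tau}{5n}-\tau\ >\ \tau\ \ge\ |w_0|. \tag{3}$$
Indeed, the strong member contributes at least $\gamma m\tau/(5n)$ from the interval $I$, where $1-2\theta\ge\frac15$. All negative contributions come from $\theta>\frac12$, and by (b) their total size is at most $\tau$. The last inequality follows from (a).

Now take a hard example, keep $z_0$ fixed, and move everyone one seat forward. Let $M$ and $M'$ be the margins before and after the move. Every seated classifier switches between correct and wrong, except those that move from seat $n-1$ to seat $0$. Both of those seats are even, so these classifiers are wrong both times. Call this set $G$. By (F) and (c), it has a strong member. So (3) gives
$$M+M'=2z_0w_0-2\sum_{c_j\in G}w_j<0 .$$

Thus no two consecutive rotations both have nonnegative margin. The $n$ rotations of a seating form an odd cycle, so at least $(n+1)/2$ of them have negative margin. By (R), and the independence of $z_0$ from the seating, all $n$ rotated margins have the same distribution. Therefore
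$$e_D(c_{\rm Bayes})\ \ge\ p\cdot\frac{n+1}{2n}=p(1-\rho)=\mu'.$$
This proves the Theorem. ∎

## 4. Complement: the original distribution

This section is not needed for the Theorem. It shows that if $\delta>0$ is fixed before $m$ is taken large, the table can be dropped.

Let $D_0$ be the distribution used for MAP in [1]. It is defined like $D$, except that an example is hard with probability $2\mu'$, and on a hard example the classifiers $c_j$ with $j\ge1$ err independently with probability $\frac12$.

**Proposition.** *For every admissible prior and every fixed $\delta>0$, we have $e_{D_0}(c_{\rm Bayes})\ge\mu'-\delta$ with overwhelming probability over $S\sim D_0^m$.*

*Proof.* Choose $n$ as in §3.1, with also $n>1/\delta$. Parts (a) and (b) of the Lemma hold with the same proofs.

For (c), fix $\alpha'\in(2\mu',\alpha)$. With overwhelming probability at most $\alpha'm$ examples are hard. Given which examples these are, the classifiers $c_j$ with $j\ge1$ are mistake-free independently, each with probability at least $2^{-\alpha'm}$. Since $N2^{-\alpha'm}$ grows exponentially, the proof of (c) applies with "mistake-free" in place of "lucky". By (3), applied to singletons, there is a set $J$ of $n^2$ indices $j\ge1$ with $w_j>w_0$.

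Code features and labels as $\pm1$. The Bayes classifier is then $f(x)=\operatorname{sign}\sum_jw_jx_j$, with $\operatorname{sign}0=1$. Condition on the new example being hard. Then $x$ is uniform and $\mathbb E[y\mid x]=(1-2\mu)x_0$.

For $j\in J$, let $x'$ be $x$ with coordinates $0$ and $j$ exchanged. Since $w_j>w_0$, we have $(f(x)-f(x'))(x_j-x_0)\ge0$. Taking expectations gives $\mathbb E[fx_0]\le\mathbb E[fx_j]$. Summing over $J$ and applying Cauchy–Schwarz,
$$n^2\,\mathbb E[fx_0]\le\mathbb E\Big|\sum_{j\in J}x_j\Big|\le n .$$
So the error on hard examples is $\frac12\big(1-(1-2\mu)\mathbb E[fx_0]\big)\ge\frac12(1-1/n)$. Multiplying by $2\mu'$ completes the proof. ∎

The exchange and Cauchy–Schwarz steps are standard in the study of threshold functions; see [6] for background.

## References

1. P. Grünwald and J. Langford. Suboptimal behavior of Bayes and MDL in classification under misspecification. COLT 2004; arXiv:math/0406221.
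2. P. Grünwald and J. Langford. Suboptimal behavior of Bayes and MDL in classification under misspecification. *Machine Learning* 66 (2007), 119–149.
3. X. Zhu and N. Srebro. Quantifying overfitting along the regularization path for two-part-code MDL in supervised classification. arXiv:2503.02110, 2025.
4. X. Zhu, M. I. Ohannessian and N. Srebro. Overfitting and generalizing with (PAC) Bayesian prediction in noisy binary classification. arXiv:2603.22644, 2026.
5. G. O. H. Katona. A simple proof of the Erdős–Chao Ko–Rado theorem. *Journal of Combinatorial Theory, Series B* 13 (1972), 183–184.
6. R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.
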